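\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}[1]{\ensuremath{{\overline{\mathcal M}}_{0,#1}(\R)}}
\newcommand{\sn}[1]{{\rm CSN}_{#1}}
\newcommand{\n}[1]{\mathfrak{S}_{#1}}
\newcommand{\ba}{\bar a}
\newcommand{\bb}{\bar b}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{exmp}{Example}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Real stable curves as sums of two trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Devadoss and Petti embedded the compactified real moduli space of rational curves with $n$ marked points into the space of circular split networks, in such a way that the chambers of network space cut out the tiling by associahedra. Their map uses $n(n-3)/2$ splits. We construct such an embedding in which every network is a sum of two trees, with at most $2n-6$ splits, and prove that this number is optimal for every $n\ge 4$. A second embedding commutes with all permutations of the marked points and uses at most $2n$ splits.
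\end{abstract}

\subjclass[2020]{52B11, 14H10, 92B10, 05E45}
\keywords{phylogenetics, split networks, associahedron, moduli space}

\maketitle

\section{Introduction}

Evolutionary data often carries conflicting signals that no single tree can display. A circular split network displays them together, as a weighted collection of splits of $n$ species that respects some circular ordering. A tree has at most $n-3$ nontrivial splits, whereas a network can have $n(n-3)/2$, so the number of splits is a basic measure of its complexity.

Extending the tree space of Billera, Holmes, and Vogtmann \cite{bhv}, Devadoss and Petti \cite{dp} assembled these networks into a cone $\sn{n}$ over a simplicial complex $\n{n}$. This complex also appears in work of Hacking, Keel, and Tevelev \cite{hkt} and of Terhorst \cite{ter}. The main result of \cite[Theorem 12]{dp} is an embedding
$$\Phi \ : \ \M{n} \ \hookrightarrow \ \n{n}$$
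of the real moduli space of stable genus zero curves. Both spaces have one chamber for each circular ordering, and $\Phi$ is \emph{faithful}: a curve and its network lie in exactly the same chambers. However, $\Phi$ sends every smooth curve to a network with all $n(n-3)/2$ splits. Later work relates network space to polytopes \cite{ddf}, to boundary strata of moduli spaces \cite{wy}, and to electrical networks \cite{df}, but we know of none that lowers this number.

In this paper, we determine how far it can be lowered. By Theorems~\ref{t:lower} and~\ref{t:main}, for every $n \ge 4$,
$$\M{n} \text{ embeds faithfully in the $j$-skeleton of } \n{n} \quad \Longleftrightarrow \quad j \ \ge \ 2n-7 \, .$$
The optimal embedding is explicit, and each of its values is a sum of two trees. It singles out one species as a root, which $\Phi$ does not. Theorem~\ref{t:sym} removes this choice at the cost of at most six further splits, and Proposition~\ref{p:small} shows that the cost is positive for $n=5,6$.

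Section~\ref{s:defns} describes the two spaces and characterizes faithful maps, and Section~\ref{s:lower} gives the lower bounds. A pair of paths is attached to a planar tree in Section~\ref{s:paths}, and both embeddings are built from this pair in Section~\ref{s:moduli}. The injectivity of the second is proved in Section~\ref{s:embed}.

\section{Splits, Tiles, and Twists}
\label{s:defns}
\subsection{}

Throughout, $n\ge4$, and a \emph{split} is a partition of the $n$ species into two \emph{sides}, each with at least two elements. Two splits \emph{cross} if each side of one meets each side of the other. A circular ordering $\pi$, taken up to rotation and reflection, labels the edges of an $n$-gon. We identify the set $D_\pi$ of its diagonals with the splits they define.

Let $O_\pi$ be the orthant of nonnegative weightings of $D_\pi$. Then $\sn{n}$ is the union of these orthants, and $\n{n}$ consists of the networks of total weight one. The splits \emph{of} a network are those of positive weight, so the $j$-skeleton of $\n{n}$ consists of networks with at most $j+1$ splits. A network without crossings is a \emph{tree}.

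The \emph{twist} $\pi^S$ of $\pi$ along $S\in D_\pi$ is obtained by reversing one side of $S$. A diagonal of $\pi$ belongs to $D_{\pi^S}$ if and only if it does not cross $S$. The following also results from the theory of PQ-trees \cite{bl}.

\begin{thm} \cite[Theorem 3]{dp} \label{t:twist}
A network in $O_\pi$ lies in $O_{\pi'}$ if and only if $\pi'$ is reached from $\pi$ by a sequence of twists along diagonals crossed by no split of the network.
\end{thm}

We use the cubical model of the associahedron, due to Boardman and Vogt \cite{bv}:
$$K_\pi \ = \ \{\, t\in[0,1]^{D_\pi} \ : \ t_S\,t_T=0 \text{ whenever $S$ and $T$ cross} \,\}.$$
Its facets are given by $t_S=1$, in which case $S$ is called a \emph{node}.

\begin{thm} \cite{dev, dm}
The space \M{n} is obtained from the tiles $K_\pi$ by identifying $(\pi,t)$ with $(\pi^S,t)$ whenever $S$ is a node.
\end{thm}

\subsection{}

\begin{defn}
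A continuous map $f:\M{n}\to\sn{n}$ is \emph{faithful} if $f^{-1}(O_\pi)=K_\pi$ for every circular ordering $\pi$.
\end{defn}

\begin{lem} \label{l:faithful}
Let $f$ be continuous, with $f(K_\pi)\subseteq O_\pi$ for all $\pi$. Then $f$ is faithful if and only if, for all $\pi$ and $x\in K_\pi$, the diagonals of $\pi$ crossed by no split of $f(x)$ are exactly the nodes of $x$.
\end{lem}

\begin{proof}
If $S\in D_\pi$ is not a node, some diagonal $T$ crosses $S$ but crosses no node. Indeed, either a node crosses $S$, or $S$ is a diagonal of one of the subpolygons cut out by the nodes. Such a $T$ survives all twists along nodes, but is not in $D_{\pi^S}$. Hence $x\in K_{\pi^S}$ if and only if $S$ is a node. Since $f(x)\in O_{\pi^S}$ if and only if $S$ is uncrossed, the condition is necessary. Conversely, if it holds and $f(x)\in O_{\pi'}$, then each twist provided by Theorem~\ref{t:twist} is along a node, so $x\in K_{\pi'}$.
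\end{proof}

\begin{exmp}
The splits of $\Phi(x)$ are all the diagonals that cross no node of $x$. By the first sentence of the proof above, $\Phi$ is faithful.
\end{exmp}

A faithful map never vanishes, so dividing by the total weight gives a faithful map to $\n{n}$, its \emph{normalization}. Points with the same image lie in the same tiles. By compactness, the normalization is therefore an embedding once it is injective on each tile.

\section{Counting Splits}
\label{s:lower}
\subsection{}

The lower bound is an argument in the style of Knaster, Kuratowski, and Mazurkiewicz \cite{kkm}. It does not require injectivity.

\begin{thm} \label{t:lower}
If $f$ is faithful, then arbitrarily close to each vertex of each tile there is a point whose network has at least $2n-6$ splits.
\end{thm}

\begin{proof}
The nodes of a vertex $x=(\pi,t)$ form a triangulation $N$. By Lemma~\ref{l:faithful}, all splits of $f(x)$ lie in $N$. The diagonal obtained by flipping $S\in N$ must be crossed, and $S$ is the only member of $N$ crossing it. So all $n-3$ members of $N$ have positive weight at $x$, and hence near $x$.

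For small $\epsilon>0$, let $Z$ be the simplex of vectors $z\in\R^N_{\ge0}$ with sum $\epsilon$. Assign to each diagonal $T\notin N$ one member $\kappa(T)$ of $N$ that it crosses, and put
$$\phi_S(z) \ = \ \sum_{\kappa(T)=S} f_T(\pi,\,t-z) \qquad (S\in N).$$
By Lemma~\ref{l:faithful}, $\phi_S(z)=0$ when $z_S=0$, and $\phi(z)\neq0$ because some member of $N$ is no longer a node. After rescaling, $\phi$ is a continuous map $Z\to Z$ taking each face to itself. Such a map has degree one and is onto. So for some $z$ every $\phi_S(z)$ is positive, which gives $n-3$ distinct splits outside $N$.
\end{proof}

\subsection{}

Call a map \emph{symmetric} if it commutes with all permutations of the species.

\begin{prop} \label{p:small}
For $n=5,6$, every symmetric faithful map has a value with at least $2n-5$ splits.
\end{prop}

\begin{proof}
The network at the center $t=0$ of a tile is invariant under rotation of the polygon. For $n=5$, it therefore has all five diagonals.

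For $n=6$, suppose six splits suffice, and number the corners $0,\dots,5$. The four symmetries of the hexagon preserving the diagonal $03$ have orbits
$$\{03\}, \qquad U=\{15,24\}, \qquad V=\{14,25\}, \qquad Q=\{02,13,04,35\}.$$
Their fixed points in the tile form a path from $t_{03}=1$, through the center, to $t_{15}=t_{24}=1$. Along this path the set of splits is a union of orbits, and in its interior every diagonal is crossed.

At the start, $02$ is crossed and $03$ is not, so $Q$ is present. Just after the start, the set of splits is thus $Q\cup U$ or $Q\cup V$. Neither set can be enlarged, and none of $Q,U,V$ alone crosses every diagonal. So the locus with this set of splits is open and closed in the interior of the path. The center shows that the set is $Q\cup U$. But at the far end, $14$ is crossed while $15$ and $24$ are not, which requires $25$. This contradicts continuity.
\end{proof}

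\section{Trees and Paths}
\label{s:paths}
\subsection{}

Place leaves at the integers, and let \emph{corner} $i$ lie between leaves $i$ and $i+1$. The \emph{interval} $(p,q)$ is the set of leaves $p+1,\dots,q$. It has \emph{ends} $p$ and $q$, and it \emph{covers} the corners $i$ with $p<i<q$. Intervals $(p,q)$ and $(p',q')$ \emph{overlap} if $p<p'<q<q'$, or the same with the two exchanged.

A \emph{weighting} assigns nonnegative numbers to intervals of size at least two, and its intervals are those of positive weight. These will always have bounded size. The \emph{profile} of a weighting records, for each corner, the total weight covering it.

A weighting is \emph{laminar} if no two of its intervals overlap. In this case the profile is strictly larger at the corners covered by one of its intervals than at the ends of that interval. A laminar weighting is determined by its profile: its maximal intervals cover the maximal runs of corners with positive profile, the weight of each is the minimum over its run, and one subtracts and repeats. This encoding of planar trees is used by Devadoss and Morava \cite{dm}.

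\begin{defn}
An \emph{excursion} of a real sequence $g$ at level $y$ is an interval $(p,q)$ of size at least two with $g_p,g_q\le y<g_i$ for all $p<i<q$. The weighting $\tau(g)$ gives each interval the length of the set of levels at which it is an excursion:
$$\tau(g)_{(p,q)} \ = \ \Big(\min_{p<i<q}g_i \ - \ \max(g_p,g_q)\Big)_+ \, .$$
\end{defn}

\noindent Here $z_+=\max(z,0)$. The weighting $\tau(g)$ is laminar, since excursions with $p<p'<q<q'$ would give both $g_{p'}>g_q$ and $g_q>g_{p'}$.

\subsection{}

Let $t$ be a laminar weighting with values in $[0,1]$. By induction on the size $|C|\ge2$, define
\begin{equation} \label{e:slack}
\gamma_C \, = \, |C|-1-\sum_{B\subsetneq C}\ell_B\,, \qquad \ell_C \, = \, t_C\,\gamma_C\,, \qquad s_C \, = \, \gamma_C-\ell_C\,.
\end{equation}
We call $s_C$ the \emph{slack} of $C$, and give singletons slack zero. The maximal intervals of $t$ properly inside $C$, together with the remaining singletons, partition $C$ into $j\ge2$ parts $B_i$, and $\gamma_C=j-1+\sum s_{B_i}$. By induction, $\gamma_C\ge1$. So $s_C\ge0$, with equality exactly when $t_C=1$. Moreover, $\ell$ has the same intervals as $t$ and determines it.

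Let $d$ be the profile of $\ell$, and call $d_i$ the \emph{depth} of corner $i$. Define two sequences, up to additive constants, by
\begin{equation} \label{e:paths}
b_i-b_{i-1} \ = \ 1-\sum_{p}\ell_{(p,i)}\,, \qquad\qquad a_{i-1}-a_i \ = \ 1-\sum_{q}\ell_{(i-1,q)}\,.
\end{equation}
Comparing increments shows that $a+b-d$ is constant. Reversing the line exchanges $a$ and $b$, so every statement below has a \emph{mirror image}.

\begin{rem}
These sequences are weighted variants of the classical \L ukasiewicz path of a planar tree, read in the two directions. Building a tree from the excursions of a path is also classical; see \cite{lg} for both.
\end{rem}

\begin{lem} \label{l:rise}
If $p<q$ and $d_p\le d_i$ for all $p<i\le q$, then $b_q=b_p+1+s_{(p,q)}$.
\end{lem}

\begin{proof}
An interval of $\ell$ with right end $i$, where $p<i\le q$, cannot cover $p$, for then $d_p>d_i$. So it lies in $(p,q)$. Now sum Eq.~\eqref{e:paths}.
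\end{proof}

\begin{lem} \label{l:node}
Let $C=(p,q)$ have size at least two.
\begin{enumerate}
\item If $t_C=1$, then $b_p,b_q\le b_{p+1}\le b_i$ for every $i$ covered by $C$, and no excursion of $a$ or $b$ overlaps $C$.
\item If $t_C=1$, then reversing the leaves of $C$ preserves $a$ and $b$ at all corners not covered by $C$. It also preserves $\tau(a)+\tau(b)$, as a function on sets of leaves.
\item If $t_C<1$, then $b_i<b_q$ or $a_i<a_p$ for some $i$ covered by $C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) No interval of $\ell$ overlaps $C$. Summing Eq.~\eqref{e:paths} gives $b_i=b_p+1+s_{(p,i)}$ for $p<i<q$, and $b_q\le b_p+1+s_C=b_{p+1}$. An excursion of $b$ overlapping $C$ would make $b$ larger at an end of $C$ than at some covered corner. The mirror image treats $a$.

(2) The quantities in Eq.~\eqref{e:slack} depend only on sets of leaves. So the reversal preserves the increments of $a$ and $b$ outside $C$, and their total increments across $C$. It also preserves the minima $b_p+1$ and $a_q+1$ over the covered corners. This settles the intervals containing $C$ or disjoint from it. By (1), the weights of $\tau(b)$ and $\tau(a)$ on proper subintervals of $C$ are those of the sequences
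$$0,\ s_{(p,p+1)},\ \dots,\ s_{(p,q-1)},\ 0 \qquad\text{and}\qquad 0,\ s_{(p+1,q)},\ \dots,\ s_{(q-1,q)},\ 0,$$
indexed by $p,\dots,q$. The reversal turns each of these into the other, read backwards.

(3) Let $v$ have least depth among $p,\dots,q$, and apply Lemma~\ref{l:rise}. If $v=p$, then $b_q=b_p+1+s_C>b_{p+1}$. If $p<v<q$, then $b_q\ge b_v+1$. The case $v=q$ is the mirror image of the first.
\end{proof}

\section{Moduli Spaces}
\label{s:moduli}
\subsection{}

Choose one species as the root, and let $m=n-1$. A circular ordering arranges the others as leaves $1,\dots,m$, up to reversal. Its diagonals become the proper subintervals of $(0,m)$ of size at least two, and crossing becomes overlapping. Thus a point $x=(\pi,t)$ is a laminar weighting, which we extend by $t_{(0,m)}=1$. We may take $b_i=s_{(0,i)}$ for $0<i\le m$, and $a_i=s_{(i,m)}$ for $0\le i<m$. These values are nonnegative, and $b_1=b_m=a_0=a_{m-1}=0$. On the diagonals, define
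$$\Psi(x) \ := \ \tau(a)+\tau(b)\,.$$

\begin{exmp}
Let $n=6$, with $t_{\{2,3\}}=1$ and $t_{\{2,3,4\}}=\frac12$. At the corners $1,\dots,4$ we have $a=(\frac32,2,1,0)$ and $b=(0,1,1,\frac32)$. The tree $\tau(a)$ gives the sets $1234$, $123$, $23$ the weights $1,\frac12,\frac12$, and $\tau(b)$ gives $2345$, $45$ the weights $1,\frac12$. Together they cross every diagonal except the node $23$.
\end{exmp}

\begin{thm} \label{t:main}
For every $n\ge4$, the normalization of $\Psi$ is a faithful embedding of \M{n} into the $(2n-7)$-skeleton of $\n{n}$. Each of its values is a sum of two trees, and it commutes with all permutations fixing the root. There is no faithful map into a smaller skeleton.
\end{thm}

\begin{proof}
The formula is continuous on each tile and is unchanged by reversing the order. By Lemma~\ref{l:node}(2), it is unchanged by twisting along a node. So $\Psi$ is continuous on \M{n}, and it uses no label except the root. Each of the two trees has at most $n-3$ splits.

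No node is crossed, by Lemma~\ref{l:node}(1). If the diagonal $C=(p,q)$ is not a node, then up to mirror image, Lemma~\ref{l:node}(3) gives a covered corner $i$ with $b_i<b_q$. Since $b_m=0\le b_i$, there is an excursion of $b$ at level $b_i$ that covers $q$ and lies in $(i,m)$. It overlaps $C$. Hence $\Psi$ is faithful, by Lemma~\ref{l:faithful}.

For $0<i<m$, the profile of $\Psi(x)$ at $i$ is
$$a_i+b_i \ = \ m-2-\sum_{B\text{ not covering }i}\ell_B \ = \ d_i-1,$$
because $s_{(0,m)}=0$ says that $\ell$ has total weight $m-1$. This is also the profile of the laminar weighting $\ell^-$ obtained by lowering $\ell_{(0,m)}\ge1$ by one. So if $\Psi(x)=c\,\Psi(x')$ for points of one tile, then $\ell^-(x)=c\,\ell^-(x')$. Both $\ell^-(x)$ and $\ell^-(x')$ have total weight $m-2>0$, so $c=1$ and $x=x'$. Optimality is Theorem~\ref{t:lower}.
\end{proof}

\subsection{}

To dispense with the root, unroll the polygon periodically along the line. Each diagonal then gives two intervals $I$ and $I^c$, up to translation by $n$. For $x=(\pi,t)$, let $t_I$ be the coordinate of this diagonal if $|I|\le n/2$, and zero otherwise. Overlapping intervals of size at most $n/2$ define crossing splits, so this weighting is laminar.

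Call a corner \emph{free} if its depth is zero. The free corners cut the line into \emph{blocks}, each a singleton or a maximal interval of $t$. Let $k\ge2$ be the number of blocks per period. If a block has size $n/2$, its complement is also a block. So either $k=2$ and both blocks have size $n/2$, or $k\ge3$ and all blocks are smaller. By Lemma~\ref{l:rise},
$$\Delta \ := \ b_{i+n}-b_i \ = \ a_i-a_{i+n} \ = \ \sum_C\,(1+s_C) \ \ge \ k,$$
the sum running over the blocks of one period.

Fix $0\le\eta\le1/n$, put $\lambda=\eta\cdot\min(1,\Delta-2)$, and choose the additive constants so that $a+b=d+\lambda$. If $k\ge3$, then $\lambda=\eta$. If $k=2$, with blocks $A$ and $B$, then
\begin{equation} \label{e:half}
\lambda \ \le \ \eta\,(1-t_A)(\gamma_A+\gamma_B) \ \le \ 1-t_A \ \le \ \min(s_A,s_B).
\end{equation}

The paths now drift, so their excursions account for only part of them. Let
$$\ba_i=\min_{j\le i}a_j\,,\qquad \bb_i=\min_{j\ge i}b_j\,.$$
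The profiles of $\tau(a)$ and $\tau(b)$ are $a-\ba$ and $b-\bb$. If $j<j'$, applying Lemma~\ref{l:rise} and its mirror image at a corner of least depth among $j,\dots,j'$ gives $a_j+b_{j'}\ge\lambda+1$. Hence
\begin{equation} \label{e:gap}
\ba_i+\bb_i \ \ge \ \lambda+\min(1,d_i).
\end{equation}

\begin{defn}
The \emph{window} $J_y$ at level $y$ is the interval covering exactly the corners $i$ with $-\ba_i<y<\bb_i$, if there are any. These corners are consecutive, since $-\ba$ and $\bb$ are nondecreasing. Let $\omega_I$ be the length of the set of levels $y$ with $J_y=I$, and put
$$F \ := \ \tau(a)+\tau(b)+\omega\,.$$
The network $\Theta_\eta(x)$ gives the diagonal with sides $I$ and $I^c$ the weight $F_I+F_{I^c}$.
\end{defn}

The weighting $F$ is periodic, independent of the remaining additive constant, and continuous in $(t,\eta)$. By Eq.~\eqref{e:gap}, its profile is $d+\lambda$.

By Lemma~\ref{l:rise}, $a=\ba$ and $b=\bb$ at free corners, so all excursions lie within blocks. For a block $(v,r)$ of slack $s$, taking $b_v=0$, the same lemma gives
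\begin{equation} \label{e:table}
\begin{aligned}
\bb_v&=0, & \bb_{v+1}&=1, & \bb_r&=1+s,\\
-\ba_v&=-\lambda, \qquad & -\ba_{r-1}&=s-\lambda, \qquad & -\ba_r&=1+s-\lambda.
\end{aligned}
\end{equation}
The following are read off from these values, the last using Eq.~\eqref{e:half}.
\begin{enumerate}
\item[(A)] Each interval of $F$ covers at most one free corner. Those covering a given free corner are windows, of total weight $\lambda$.
\item[(B)] The intervals overlapping a block $C$ on a given side have total weight $\mu_C:=\min(\lambda,s_C)$.
\item[(C)] A block $C$ of size at least two has $F_C=(1-|s_C-\lambda|)_+$. The union of two adjacent blocks $C_1,C_2$ has weight $(\lambda-\mu_{C_1}-\mu_{C_2})_+$.
\item[(D)] If $k=2$, no interval of $F$ covers one free corner and has an end at another.
\end{enumerate}
By (A) and (D), an interval of $F$ whose left end is covered by a block $(v,r)$ has right end less than $v+n$. This and its mirror image give:
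\begin{enumerate}
\item[(E)] If an interval of $F$ overlaps a subinterval of a block, then their splits cross.
\end{enumerate}

\begin{exmp}
At the center of a tile, every corner is free, and $F$ gives weight $\eta$ to each pair of adjacent species.
\end{exmp}

\begin{prop} \label{p:theta}
For $0<\eta\le1/n$, the map $\Theta_\eta$ is well defined on \M{n}, symmetric, and faithful. Each of its values has at most $2n$ splits.
\end{prop}

\begin{proof}
Reversing the line exchanges $a$ with $b$ and $J_y$ with $J_{-y}$, so it preserves $\Theta_\eta$. If $t_C=1$ for $C=(p,q)$, Lemma~\ref{l:node}(1) gives $\bb_{p+1}=\dots=\bb_q$ and $\ba_p=\dots=\ba_{q-1}$. So no window has an end covered by $C$. Moreover, $\ba$ and $\bb$ depend only on values at corners not covered by translates of $C$. Together with Lemma~\ref{l:node}, this shows that $\Theta_\eta$ is unchanged by twists along nodes, and that no node is crossed. The construction uses no labels, so it is symmetric.

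Let $\rho_b$ be the number of corners per period with $\bb_i<\bb_{i+1}$, and define $\rho_a$ by mirror image. No excursion of $b$ covers such a corner, and distinct excursions attain their minima at distinct corners. So $b$ has at most $n-\rho_b$ excursions per period, and likewise $a$ has at most $n-\rho_a$. The window changes only when $y$ passes a value of $\bb$ or $-\ba$, so at most $\rho_a+\rho_b$ windows per period have positive weight. The total is at most $2n$.

It remains to cross each $C=(p,q)$ with $2\le|C|\le n/2$ and $t_C<1$.

First suppose $C$ lies in a block. Up to mirror image, $b_i<b_q$ for some covered $i$. If $\bb_q<b_q$, the excursion covering $q$ at a level just below $b_q$ overlaps $C$. Otherwise $\bb_{p+1}<\bb_q$. Also $\ba_q+\bb_q>0$, for if not, then $q$ is free and $\lambda=0$, so the block is a node, and $b_i<b_q$ contradicts Lemma~\ref{l:node}(1). Thus the window at levels just below $\bb_q$ overlaps $C$. In both cases (E) applies.

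Now suppose $C$ covers a free corner. If $q$ is not free, let $(v,r)$ be the block covering it, so that $p<v$. By Eqs.~\eqref{e:gap} and~\eqref{e:table}, $\max(b_v,-\ba_q)<\min(\bb_q,-a_r)$. Windows at levels between these two numbers cover $q$ and lie in $(v,r)$. They overlap $C$ and have size at most $n/2$, so they cross it. The case where $p$ is not free is the mirror image. If both $p$ and $q$ are free, then $k\ge3$, so $C^c$ is too large to be a block and also covers a free corner. By (A), the windows covering $q$ then cross $C$, and they have weight $\eta>0$.
\end{proof}

\begin{thm} \label{t:sym}
For every $n\ge4$ and all sufficiently small $\eta>0$, the normalization of $\Theta_\eta$ is a symmetric faithful embedding of \M{n} into the $(2n-1)$-skeleton of $\n{n}$.
\end{thm}

Only injectivity remains to be shown, and this occupies the next section.

\begin{rem}
The least number of splits for a symmetric faithful embedding thus lies between $2n-6$ and $2n$. We have not determined it exactly. In particular, we do not know whether the obstruction of Proposition~\ref{p:small} persists for large $n$.
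\end{rem}

\section{Proof of the Symmetric Embedding}
\label{s:embed}
\subsection{}

The profile of $F$ determines $x$. The difficulty is that the network records only the sums $F_I+F_{I^c}$, and only up to scale. Primes will denote the data of a second point $x'$ in the same tile as $x$.

\begin{lem} \label{l:sign}
Let $C$ be a block of both $x$ and $x'$, with $|C|\ge2$. If $d-d'$ equals a constant $e$ on the corners covered by $C$, then $e=(t_C-t'_C)\,\gamma_C$.
\end{lem}

\begin{proof}
Say $e\ge0$. Adding $e$ to $\ell'_C$ gives a laminar weighting on $C$ with the same profile as $\ell$. So $\ell$ and $\ell'$ agree on proper subintervals of $C$, whence $\gamma_C=\gamma'_C$ and $e=\ell_C-\ell'_C$.
\end{proof}

Suppose Theorem~\ref{t:sym} fails. Then along a sequence $\eta\to0$ there are points $x\neq x'$ of a fixed tile with
$$\Theta_\eta(x) \ = \ c\,\Theta_\eta(x'), \qquad 0<c\le1.$$
These points have the same nodes, by faithfulness. We pass to subsequences freely. Thus assume $x\to x_0$, $x'\to x_0'$ and $c\to c_0$, so that $\Theta_0(x_0)=c_0\,\Theta_0(x_0')$.

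Let $P$ be the set of free corners of $x_0$. At $x_0$ with $\eta=0$, each $p\in P$ satisfies $b_j\ge b_p+1$ for $j>p$, and $a_j\ge a_p+1$ for $j<p$. Also $\bb_p+\ba_q\le-1$ for $p<q$ in $P$. By continuity, late in the sequence no excursion covers a corner of $P$, and no window covers two. So
\begin{equation} \label{e:one}
\text{each interval of $F$ covers at most one corner of $P$.}
\end{equation}

When $\eta=0$, all intervals lie in blocks, by (A). If $c_0=0$, it follows that $x_0$ is the center of the tile. Then Eq.~\eqref{e:one} shows that $F$ gives each adjacent pair of species a weight $d_i+\eta\ge\eta$. Choose a diagonal joining two free corners of $x'$. It is crossed by such a pair, while by (A) it is crossed with total weight at most $2\eta$ in $\Theta_\eta(x')$. So $c\ge1/2$, a contradiction. Hence $c_0>0$.

The set of splits of $\Theta_0$ determines the free corners. Indeed, if it contains a split with equal sides, they are the ends of that split. Otherwise they are the corners covered by no smaller side. So $P$ is also the set of free corners of $x_0'$, and Eq.~\eqref{e:one} holds for $F'$ as well.

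From now on, $k$ is the number of corners of $P$ per period, and $E=F-cF'$. We have $E_{I^c}=-E_I$ whenever $2\le|I|\le n-2$.

\subsection{}

Suppose $k\ge4$. By continuity of $\Delta$, we have $\lambda=\lambda'=\eta$, and by Eq.~\eqref{e:one}, all intervals of $F$ and $F'$ have size at most $n-2$. If $E_I\ne0$, then $I$ and $I^c$ each cover at most one corner of $P$.

For $k\ge5$ this is impossible, so $d+\eta=c\,(d'+\eta)$. Taking minima gives $c=1$, and then $x=x'$.

For $k=4$, list $P$ in order as $(p_j)_{j\in\Z}$. Then $E$ is supported on the intervals $I_j=(p_{j-1},p_{j+1})$. An interval of $\ell$ or $\ell'$ covering $p_j$ overlaps no block of $x_0$, and so is a union of such blocks. Three blocks have size greater than $n/2$, so this interval is $I_j$. Comparing profiles at $p_j$ gives
$$E_{I_j} \ = \ (1-c)\,\eta+\ell_{I_j}-c\,\ell'_{I_j}.$$
The splits of $I_1$ and $I_2$ cross, so $\ell'_{I_j}=\ell'_{I_{j+2}}=0$ for some $j$. Then $E_{I_j}+E_{I_{j+2}}=0$ forces $c=1$.

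Now $\ell-\ell'$ and $E$ have the same profile and agree on every $I_j$. Deleting these intervals from $\ell$ and $\ell'$ leaves equal profiles, and hence equal weightings. So $E_{I_j}=(t_{I_j}-t'_{I_j})\,\gamma_{I_j}$. As $I_j$ and $I_{j+2}$ belong to the same split, $E_{I_j}$ and $E_{I_{j+2}}$ cannot have strictly opposite signs. Both vanish, and again $x=x'$.

\subsection{}

Suppose $k\le3$. Two blocks of $x_0$ together have size greater than $n/2$, so $x$ and $x'$ have the same blocks as $x_0$. By (B) and (E), the split of a block $C$ is crossed with total weight $2\mu_C$. Hence $\mu_C=c\,\mu'_C$ for every block, singletons included. We first show that $c=1$. Assume $c<1$.

If $k=3$, number the blocks so that the first is not a singleton. We have $\mu_1<\eta$, so $s_1=\mu_1$. By (C), the split of this block has weight
$$1-\eta+\mu_1+(\eta-\mu_2-\mu_3)_+$$
in $\Theta_\eta(x)$, whereas its weight in $c\,\Theta_\eta(x')$ is at most $c(1-\eta)+\mu_1+(c\eta-\mu_2-\mu_3)_+$. This is a contradiction.

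If $k=2$, with blocks $A$ and $B$, put $\sigma=\min(1,s_A+s_B)$. Here $\mu_A=\lambda=\eta\sigma$, so $\sigma=c\,\sigma'<1$. By (C), the split $A|B$ has weight $2+2\lambda-\sigma$ in $\Theta_\eta(x)$, and at most $c\,(2+2\lambda'-\sigma')=2c+2\lambda-\sigma$ in $c\,\Theta_\eta(x')$. This is again a contradiction.

So $c=1$, $\lambda=\lambda'$ and $\mu_C=\mu'_C$. For $k=3$, (C) shows that $E$ vanishes on complements of blocks. Thus
\begin{equation} \label{e:blocks}
E_C=0 \ \text{ for all blocks $C$ if } k=3, \qquad E_A=-E_B \ \text{ if } k=2.
\end{equation}

Furthermore, $x_0=x_0'$. Indeed, $\Theta_0(x_0)=\Theta_0(x_0')$, so the limits of $F$ and $F'$ can differ only when $k=2$, and then only by amounts $e$ and $-e$ on $A$ and $B$. Since $t_A=t_B$ at both limit points, Lemma~\ref{l:sign} gives $e=0$.

\subsection{}

We continue with $k\le3$. Let $I$ have a nonfree end and $E_I\ne0$. By (A) and (D), an interval of $F$ or $F'$ with a nonfree end cannot cover every free corner other than its ends, modulo $n$. Hence $|I|\le n-2$. Applying the same fact to $I^c$ shows that $I$ covers a free corner. In particular, $E$ vanishes on proper subintervals of blocks.

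For a nonfree corner $u$, let $e_u$ be the sum of $E$ over the intervals with left end $u$. The sum over those with right end $u$ is $-e_u$. Fix a block $C=(v,r)$ of size at least two. By (B), the numbers $e_u$ with $v<u<r$ sum to $\mu_C-\mu'_C=0$. The profile of $E$ vanishes at $v$ and $r$, so for $v<i<r$,
\begin{equation} \label{e:diff}
d_i-d'_i \ = \ E_C \ + \sum_{v<u\le i}e_u \ - \sum_{i\le u<r}e_u\,.
\end{equation}

\begin{claim}
Late in the sequence, if $e_u\neq0$ for some $u$ covered by $C$, then $E_C$ is nonzero and has the sign of $t_C-t'_C$.
\end{claim}

\begin{proof}
After possibly exchanging $x$ and $x'$, there are corners $v<u<w<r$ with $e_u>0>e_w$, which we may take to be fixed along the sequence. Normalize $b_v=b'_v=0$, and write $s=s_C$.

The weighting $F$ has a window with left end $u$ that covers $r$, and a window with right end $w$. The weighting $F'$ has a window with left end $w$, and one with right end $u$. By the definition of windows and Eq.~\eqref{e:table},
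\begin{equation} \label{e:ends}
\bb_{u+1}>1+s-\lambda, \qquad \bb_u=b_u, \qquad \ba_w=a_w, \qquad \bb'_w=b'_w, \qquad \ba'_u=a'_u.
\end{equation}
For $u<i<w$, this gives $b_i>b_r-\lambda$ and $b'_w\le b'_r$. As $x$ and $x'$ have the same limit, eventually $b_w-b_i<1$ and $b'_w-b'_i<1$. By Lemma~\ref{l:rise},
\begin{equation} \label{e:shallow}
\text{for both points, the least depth among $u,\dots,w$ occurs at $u$ or $w$.}
\end{equation}

Let $R$ be the total weight in $F$ of the intervals with left end $u$ that cover $w$. Let $L$ be that of the intervals with right end $w$ that cover $u$. No excursion of $a$ covers $w$. Windows with left end $u$ have levels in $[b_u,\bb_{u+1})$, and excursions of $b$ with left end $u$ have levels in $[\bb_{u+1},b_{u+1})$. Hence $R\le b_{u+1}-b_u\le1$, and similarly $L\le1$. So $R'=R-e_u<1$ and $L'=L+e_w<1$.

Suppose the least depth in Eq.~\eqref{e:shallow} occurs at $u$ for $x'$. Lemma~\ref{l:rise} and $\bb'_w=b'_w$ give $\bb'_{u+1}=\bb'_u+1$. Every level between these two values that exceeds $-\ba'_w$ contributes to $R'$. Since $R'<1$,
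$$\bb'_u \ < \ -\ba'_w\,.$$
If the least depth occurs at $w$, the mirror argument with $L'$ gives the same inequality. So no window of $x'$ covers both $u$ and $w$, and by Eq.~\eqref{e:ends}, no excursion does either. Thus $F'_C=0$, and no proper subinterval of $C$ covering both corners has positive weight in $F$. Moreover, Eq.~\eqref{e:table} gives $1\le\bb'_u<-\ba'_w\le s'-\lambda$. So $s'>1+\lambda$, and eventually $s>\lambda$.

For $x$, on the other hand,
$$b_u \ \ge \ \bb_{u+1}-1 \ > \ s-\lambda \ \ge \ -a_w\,,$$
and all windows at levels between $-a_w$ and $b_u$ cover both $u$ and $w$. Windows at levels $0<y<s-\lambda$ or $1<y<1+s-\lambda$ are proper subintervals of $C$. These ranges must be avoided, which forces $b_u=1$ and $-a_w=s-\lambda$. Hence $s<1+\lambda<s'$, and $E_C=1+\lambda-s>0$ by (C).

By Lemma~\ref{l:rise}, these two equalities also say that $(v,u)$ and $(w,r)$ have slack zero. Each is therefore a singleton or a node of both points. No interval of $F$ or $F'$ overlaps a node, so $e_i=0$ at the corners they cover. Now Eq.~\eqref{e:diff} gives
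$$d_u-d'_u=E_C+e_u>0, \qquad d_w-d'_w=E_C-e_w>0.$$
The number $\ell_C$ is the least depth of a corner covered by $C$. It is attained at $u$ or $w$, by Eq.~\eqref{e:shallow} and because the corners covered by a node are deeper than its ends. So $\ell_C>\ell'_C$. Since $s<s'$ and $t_C=\ell_C/(\ell_C+s)$, we conclude that $t_C>t'_C$.
\end{proof}

If instead all $e_u$ vanish on $C$, then Eq.~\eqref{e:diff} and Lemma~\ref{l:sign} give $E_C=(t_C-t'_C)\,\gamma_C$. So in every case $E_C$ has the sign of $t_C-t'_C$. When $k=2$, this sign is the same for both blocks. By Eq.~\eqref{e:blocks}, $E$ therefore vanishes on all blocks. The claim now shows that every $e_u$ is zero, and Eq.~\eqref{e:diff} gives $d=d'$. Hence $x=x'$, a contradiction, and Theorem~\ref{t:sym} is proved. \qed

\end{document}
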